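\documentclass[reqno]{amsart}
\numberwithin{equation}{section}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Dperf}{\mathsf{D}^{\mathrm{perf}}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Thick}{Thick}

\title{A short proof of Ore's theorem for thick subcategories}
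\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Gratz and Stevenson showed that a finite group is $p$-nilpotent exactly when the thick subcategories of its bounded derived category, or of its perfect complexes, over an algebraically closed field of characteristic $p$ form a distributive lattice. We give a short self-contained proof, which needs neither block theory nor quivers and is valid over every field of characteristic $p$. We also recover their criterion for finite dimensional algebras, over any field.
\end{abstract}

\maketitle

\section{Introduction}

Distributivity is a lot to ask of a lattice of subobjects, and it tends to single out familiar classes of objects. The model result is due to Ore \cite{Ore}: among finite groups, only the cyclic ones have a distributive lattice of subgroups. Gratz and Stevenson \cite[Corollary~5.3]{GS} recently found a counterpart for thick subcategories, working over an algebraically closed field. This note gives a simpler proof of their result, in which the hypothesis on the field plays no role.

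\begin{thm*}[Theorem~\ref{thm:main}]
For a finite group $G$ and any field $k$ of characteristic $p>0$, these three conditions are equivalent:
\begin{itemize}
\item[(1)] $G$ is $p$-nilpotent;
\item[(2)] $\Thick(\Db(kG))$ is distributive;
\item[(3)] $\Thick(\Dperf(kG))$ is distributive.
\end{itemize}
\end{thm*}

We also obtain their second theorem \cite[Corollaries~3.2 and~5.2]{GS}, again over any field.

\begin{thm*}[Corollary~\ref{cor:algebras}]
Let $\sfD$ stand for either $\Db$ or $\Dperf$. A finite dimensional algebra $A$ has $\Thick(\sfD(A))$ distributive exactly when it is Morita equivalent to a product of local algebras with the same property.
\end{thm*}

The proof in \cite{GS} handles $\Db$ and $\Dperf$ separately, the latter by means of the quiver of the algebra and minimal complexes of projectives. It then calls on three outside results: the description of the blocks of a $p$-nilpotent group through inertial subgroups, the characterisation of such groups by their principal block, and the fact that the thick ideals of a rigid tt-category form a coherent frame. We assume none of these. Besides basic homological algebra we use only the textbook results of Maschke, Morita, Schur, Sylow and Wedderburn.

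Two choices account for the saving. The first concerns $(3)\Rightarrow(1)$. We keep the idea from \cite[Theorem~5.1]{GS} of applying distributivity to the cone of a map between projectives, together with a module orthogonal to that cone. But our module is the quotient of an indecomposable projective by the radical of its endomorphism ring, and orthogonality then just says that we have picked a basis of a vector space. No reduction to arrows of a quiver is needed, and neither are minimal complexes.

The second concerns $(1)\Rightarrow(2)$. As in \cite[Proposition~4.1]{GS} we pass to a Morita equivalent algebra whose modules have a tensor product. To find it we induce all the simple modules of the normal $p$-complement at once, and we do so over $\FF_p$. The sum of these modules is $G$-invariant, so there are no inertial subgroups, and the only splitting problem that arises is solved by taking a Sylow subgroup.

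The remaining ingredients are known ideas, for which we include proofs. Grading the endomorphism ring of an induced module is a basic device of Clifford theory \cite{Dade}; the structure of $kG$ for $p$-nilpotent $G$ is classical, and \cite{FP} has far more general results over fields that are not algebraically closed. The passage from the projective cover of the trivial module to a normal $p$-complement is also classical, cf.\ \cite[Corollary~6.13]{Navarro}. Our tensor product argument is the elementary part of the standard one in \cite[Theorem~3.1.9]{KP} and \cite[Proposition~4.1]{JS}.

\section{Notation}

Let $k$ be a field and $A$ a finite dimensional $k$-algebra. Modules are finite dimensional left modules. We write $\Db(A)$ for their bounded derived category, which is generated as a thick subcategory by the simple modules, and $\Dperf(A)$ for the perfect complexes. For a module $M$, the objects $X$ with $\RHom(X,M)=0$ form a thick subcategory ${}^\perp M$ of $\Db(A)$.

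The thick subcategories of a triangulated category $\sfT$ form a lattice $\Thick(\sfT)$ with operations $\cap$ and $\vee$, and $\thick(X)$ is the one generated by $X$. This lattice is distributive when the inclusion
\[
\sfL\cap(\sfM_1\vee\sfM_2)\subseteq(\sfL\cap\sfM_1)\vee(\sfL\cap\sfM_2)
\]
holds for all of its elements, the reverse inclusion being automatic. Note that $\Thick(\Dperf(A))$ is a sublattice of $\Thick(\Db(A))$, so it is distributive whenever the latter is.

\section{Distributivity for finite dimensional algebras}

We begin with the obstruction to distributivity. A single argument serves for both $\Db$ and $\Dperf$.

\begin{thm}\label{thm:hom}
Suppose that $\Thick(\Dperf(A))$ is distributive. Then $\Hom(Q,P)=0$ for any two indecomposable projective $A$-modules $P\not\cong Q$.
\end{thm}
\begin{proof}
Let $\fm$ be the radical of the local ring $\End(P)$. The division ring $D=\End(P)/\fm$ acts on the $A$-module $M=P/\fm P$. A $k$-basis of $\fm$ gives an exact sequence $P^r\to P\to M\to 0$, and so for every projective $X$ we have
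\begin{equation}\label{eq:hom}
\Hom(X,M)=\Hom(X,P)/\fm\Hom(X,P).
\end{equation}
In particular $\Hom(P,M)=D$. Lift a $D$-basis of $\Hom(Q,M)$ to maps $f_1,\ldots,f_n\colon Q\to P$, and let $C$ be the cone of $f=(f_i)\colon Q\to P^n$. Then $\Hom(f,M)\colon D^n\to\Hom(Q,M)$ is bijective, which means that $C\in{}^\perp M$.

Since $Q\in\thick(P)\vee\thick(C)$, distributivity gives
\[
Q\in\bigl(\thick(Q)\cap\thick(P)\bigr)\vee\bigl(\thick(Q)\cap\thick(C)\bigr).
\]
The second term lies in ${}^\perp M$, and so does the first. Indeed, no simple module $S$ is a quotient of both $P$ and $Q$, so the first term lies in ${}^\perp S$ for every simple $S$, and $M$ has finite length. Hence $\Hom(Q,M)=0$. By \eqref{eq:hom} we get $\Hom(Q,P)=\fm\Hom(Q,P)$, and this is zero because $\fm$ is nilpotent.
\end{proof}

\begin{cor}\label{cor:algebras}
Let $\sfD$ be $\Db$ or $\Dperf$. Then $\Thick(\sfD(A))$ is distributive if and only if $A$ is Morita equivalent to a product of local algebras $A_i$ for which every $\Thick(\sfD(A_i))$ is distributive.
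\end{cor}
\begin{proof}
If $\Thick(\sfD(A))$ is distributive then the theorem applies, so the basic algebra of $A$ is the product of the local algebras $\End(P_i)^\op$, where the $P_i$ represent the indecomposable projectives. It remains to note that $\Thick(\sfD(\prod_i A_i))=\prod_i\Thick(\sfD(A_i))$, as thick subcategories are closed under summands, and that a product of lattices is distributive exactly when its factors are.
\end{proof}

\section{Distributivity for skew group algebras}

From now on $k$ has characteristic $p>0$. When a finite group $H$ acts on a $k$-algebra $R$ by $k$-algebra automorphisms, we write $R\rtimes H=\bigoplus_{h\in H}Rh$ for the skew group algebra, in which $hr=h(r)h$. Its modules are the $R$-modules with a semilinear action of $H$, and $R$ is one of them.

\begin{prop}\label{prop:skew}
If $R$ is a finite product of finite field extensions of $k$ and $H$ is a finite $p$-group, then $\Thick(\Db(R\rtimes H))$ is distributive.
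\end{prop}
\begin{proof}
A simple $R\rtimes H$-module $S$ contains a non-zero vector fixed by the $p$-group $H$. It is therefore isomorphic to $R/I$ for an $H$-stable ideal $I$. As $R=I\oplus\Ann(I)$, we see that $S$ is a summand of $R$. Thus $\thick(R)=\Db(R\rtimes H)$.

Every $R$-module is projective, so $\otimes=\otimes_R$ with the diagonal $H$-action is exact in each variable on $\Db(R\rtimes H)$. For fixed $X$, the objects $Y$ with $X\otimes Y\in\thick(X)$ form a thick subcategory containing $R$, so this holds for all $Y$. By symmetry
\begin{equation}\label{eq:tensor}
X\otimes Y\in\thick(X)\cap\thick(Y)\quad\text{for all $X$ and $Y$.}
\end{equation}

Now take $X\in\sfL\cap(\sfM_1\vee\sfM_2)$ and put $\sfS=(\sfL\cap\sfM_1)\vee(\sfL\cap\sfM_2)$. The complex
\[
T=\Hom_R(X,X)\cong X\otimes\Hom_R(X,R),
\]
on which $H$ acts by conjugation, lies in $\sfL$ by \eqref{eq:tensor}. By \eqref{eq:tensor} again, the thick subcategory $\{Y\mid T\otimes Y\in\sfS\}$ contains $\sfM_1$ and $\sfM_2$, and hence it contains $X$. So $T\otimes X\in\sfS$. The maps $x\mapsto\mathrm{id}\otimes x$ and $\phi\otimes x\mapsto\phi(x)$ exhibit $X$ as a summand of $T\otimes X$, and therefore $X\in\sfS$.
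\end{proof}

\section{An application to finite groups}

Recall that a finite group $G$ is $p$-nilpotent if it has a normal subgroup $N$ of order prime to $p$ such that $G/N$ is a $p$-group. We first show that such groups are covered by the previous section.

\begin{prop}\label{prop:morita}
If $G$ is $p$-nilpotent then $kG$ is Morita equivalent to $R\rtimes H$ for some $R$ and $H$ as in Proposition~\ref{prop:skew}.
\end{prop}
\begin{proof}
Let $V$ be the direct sum of the simple $\FF_pN$-modules, one from each isomorphism class. By Maschke's theorem $V$ is a projective generator for $\FF_pN$, so
\[
W=\FF_pG\otimes_{\FF_pN}V=\bigoplus_{x\in G/N}xV
\]
is a projective generator for $\FF_pG$. Let $E=\End_{\FF_pG}(W)^\op$, acting on the right of $W$. Restriction to $V$ identifies $E$ with $\Hom_{\FF_pN}(V,W)$, so $E$ is a $G/N$-graded ring with components
\[
E_x=\{\phi\in E\mid V\phi\subseteq xV\}\cong\Hom_{\FF_pN}(V,xV).
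\]
By Schur's lemma and Wedderburn's little theorem $Z=E_1$ is a product of finite fields of characteristic $p$. In particular $|Z^\times|$ is prime to $p$.

Conjugation permutes the simple $\FF_pN$-modules, so $V\cong xV$ for every $x$. Such an isomorphism gives an element of $E_x$ which is surjective on $W$, and hence a unit. The homogeneous units are closed under multiplication, so they form a subgroup $U$ of the finite group $E^\times$, and taking degrees gives an exact sequence
\[
1\longrightarrow Z^\times\longrightarrow U\longrightarrow G/N\longrightarrow 1.
\]
A Sylow $p$-subgroup $H$ of $U$ thus maps isomorphically onto $G/N$. If $h\in H$ has degree $x$ then $hZh^{-1}=Z$ and $E_x=Zh$. In other words, $E=Z\rtimes H$.

Extending scalars, $k\otimes_{\FF_p}W$ is a projective generator for $kG$ whose opposite endomorphism ring is $R\rtimes H$, where $R=k\otimes_{\FF_p}Z$. This $R$ is a product of fields because finite fields are separable over $\FF_p$.
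\end{proof}

The main theorem now follows.

\begin{thm}\label{thm:main}
For a finite group $G$ and any field $k$ of characteristic $p>0$, these three conditions are equivalent:
\begin{itemize}
\item[(1)] $G$ is $p$-nilpotent;
\item[(2)] $\Thick(\Db(kG))$ is distributive;
\item[(3)] $\Thick(\Dperf(kG))$ is distributive.
\end{itemize}
\end{thm}
\begin{proof}
Propositions~\ref{prop:morita} and~\ref{prop:skew} give $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is passage to a sublattice.

Assume (3). Let $P$ be the projective cover of the trivial module and let $N$ be the kernel of the action of $G$ on $P$. By Theorem~\ref{thm:hom} no other indecomposable projective has a non-zero map to $P$, so every composition factor of $P$ is trivial. Hence $G/N$ embeds in a group of unitriangular matrices over $k$, and so is a $p$-group. The restriction of $P$ to $N$ is projective and has trivial action, so $k$ is a projective $kN$-module. The augmentation $kN\to k$ therefore splits. The $N$-fixed elements of $kN$ are the multiples of $\sum_{g\in N}g$, so this forces $|N|\neq0$ in $k$. Thus $G$ is $p$-nilpotent.
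\end{proof}

\begin{ex}
Both constructions are visible for $G=S_3$. If $p=3$, the projective cover $P$ of $k$ is uniserial with factors $k,\varepsilon,k$, where $\varepsilon$ is the sign module. The module $M$ in Theorem~\ref{thm:hom} is $P$ modulo its socle, and $f$ maps the projective cover $Q$ of $\varepsilon$ onto the radical of $P$. The distributive law fails for $\thick(Q)$, $\thick(P)$ and $\thick(C)$.

If $p=2$ then $N=C_3$ and $Z=\FF_2\times\FF_4$, with $H=C_2$ acting by the Frobenius map. For algebraically closed $k$ we get $R=k^3$, where $H$ fixes one factor and swaps the other two. This recovers $kS_3\cong kC_2\times\mathrm{M}_2(k)$.
\end{ex}

\end{document}
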